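\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Ch}{\operatorname{Ch}(\Delta)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ap}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Fm}{F_{\max}}
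\numberwithin{equation}{section}

\title{Universal groups for right-angled buildings\\ and Coxeter complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We study groups with a prescribed local action on buildings of any irreducible Coxeter type whose thick panels are right-angled.
    The local action is arbitrary and may permute the types.
    We show that such a group either has constant local action or has a unique minimal normal subgroup, which is simple.
    In finite rank we determine the quotient by this subgroup, and the subgroup is open if the building is locally finite.

    This extends the simplicity theorem of De Medts, Silva and Struyve and its later refinements.
    It also applies to the automorphism group of the Cayley graph of every irreducible Coxeter system of finite rank.
    The existence of an open simple subgroup can fail for local conditions of radius two.
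\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The universal groups of Burger and Mozes \cite{BM} consist of the automorphisms of a regular tree whose local actions lie in a given permutation group.
De Medts, Silva and Struyve \cite{DSS} defined their analogues for a semi-regular right-angled building of finite rank, prescribing a group $G^s$ on the panels of each type $s$.
Their main theorem says that the universal group is simple if the building is thick and irreducible of rank at least $2$,
and each $G^s$ is transitive and generated by its point stabilizers.
It generalizes a theorem of Caprace \cite{Cap}.
Bossaert and De Medts \cite{BDM} then allowed intransitive groups and found a necessary and sufficient condition for simplicity.
Caprace and De Medts \cite{CDM} proved almost simplicity and described the quotient by the subgroup generated by the chamber stabilizers.
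These general results concern {\em type-preserving} groups acting on {\em right-angled} buildings.

Less is known about automorphisms that permute the types, in a way that may vary from chamber to chamber.
The basic example is the automorphism group of the Cayley graph of a Coxeter system $(W,S)$.
Haglund and Paulin \cite{HP} determined when it is discrete (see also \cite{White}).
For {\em hyperbolic} $W$ they proved that the subgroup generated by the fixators of proper walls is simple modulo its kernel at infinity.
Lazarovich \cite{Laz} proved a similar simplicity theorem for CAT(0) cube complexes, and virtual simplicity of the full group for some families of links.
Universal groups for right-angled Coxeter groups appear in the work of Amir and Lazarovich \cite{AL}.
A difficulty in this setting is that the simple subgroup is not obviously open, or even closed.
For Cayley graphs of right-angled Artin groups, its local compactness was proved under additional conditions on the defining graph
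by Hartnick and Incerti-Medici \cite{HIM} and in \cite{CDM}.

\medskip

In this paper, we treat these situations together.
We work with {\em colored buildings}: the Coxeter type is arbitrary, and each generator either has thin panels, or is right-angled and carries a legal coloring.
We prescribe an arbitrary group $F$ of local actions around the chambers.
Let $U$ be the resulting universal group, $U^+$ its subgroup generated by the fixators of wings, and $D$ its subgroup of elements with {\em constant} local action.
Our main result (Theorem~\ref{main}) applies to every irreducible type of rank at least $2$.
It says that either $U=D$, or $U^+$ is simple and lies in every non-trivial normal subgroup of $U$.
In finite rank, moreover, $U^+$ contains the fixator of every ball of radius $1$, and
\[ U/U^+\cong D/D^+ , \]
where $D^+$ is a subgroup given by explicit generators.

For a group prescribed on the panels together with a group of diagram automorphisms, we describe this quotient by generators and relations (Theorem~\ref{quotient}).
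For right-angled buildings this gives a necessary and sufficient condition for simplicity (Corollary~\ref{criterion}).
It contains the criteria of \cite{DSS} and \cite{BDM}, and shows that $U$ can be simple even when all the groups $G^s$ act freely.
For Cayley graphs of irreducible Coxeter systems, we find that a non-discrete automorphism group always has an open simple normal subgroup,
and that it is virtually simple exactly when a certain quotient of the diagram is spherical (Corollary~\ref{coxeter}).

\medskip

We also examine how far the statement can be pushed.
In infinite rank, the theorem of \cite{DSS} holds precisely when the diagram is dominated by a finite set (Proposition~\ref{infinite}).
On trees, Banks, Elder and Willis \cite{BEW} obtained open simple subgroups from local conditions of any radius.
We show that on right-angled buildings this already fails for radius $2$ (Proposition~\ref{radius}).

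The proof that $U^+$ is simple follows the strategy of Tits \cite{Tits}, as adapted in \cite{HP,Cap,Laz},
and uses the notion of flipping of Caprace and Sageev \cite{CS}.
The main new ingredient is a family of type-preserving retractions onto residues.
They allow us to write the fixator of a ball as a {\em finite} product of subgroups of $U^+$, without taking closures.

\subsubsection*{Organization of the paper}

Section~\ref{se:prelim} recalls some facts on buildings and proves two lemmas on roots.
In Section~\ref{se:col}, we introduce colored buildings and study their wings and retractions.
Section~\ref{se:univ} defines the universal groups and ends with the main theorem.
We compute the quotient in Section~\ref{se:quot}, and we discuss infinite rank and larger radius in Section~\ref{se:limits}.

\section{Preliminaries}\label{se:prelim}

\subsection{Buildings}

Let $(W,S)$ be a Coxeter system with diagram $\Sigma$ and Coxeter matrix $(m_{st})$. The set $S$ may be infinite. The {\em star} of $s\in S$ is
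\[ \st(s)=\{t\in S\mid m_{st}<\infty\}, \]
so that $s\in\st(s)$.
We view a building $\Delta$ of type $(W,S)$ as a graph on its chamber set $\Ch$, with gallery distance $\dist$ and Weyl distance $\delta$.
The panels are the maximal cliques of this graph.
We call a spherical residue of rank $1$ or $2$ a {\em cell}.
We use the following standard facts; see \cite[Chapter 5]{AB} and \cite[Chapters 3 and 4]{Ronan}.
\begin{enumerate}[(B1)]
    \item Residues are convex. If $\Ra$ is a residue, $c\in\Ra$ and $p=\proj_\Ra(x)$, then $\delta(x,c)=\delta(x,p)\delta(p,c)$ and $\dist(x,c)=\dist(x,p)+\dist(p,c)$.
    \item Two minimal galleries with the same ends differ by a sequence of elementary homotopies,
        each of which replaces a subgallery of type $sts\cdots$ of length $m_{st}$ by one of type $tst\cdots$.
    \item The fundamental group of the graph $\Delta$ is normally generated by the closed galleries contained in cells.
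    \item Any two chambers lie in an apartment. The retraction onto an apartment centered at $c$ preserves the Weyl distance from $c$.
\end{enumerate}

\subsection{Roots}

We regard a root $\alpha$ both as a half of $W$ and as a unit vector in the geometric representation $(V,B)$.
Two walls {\em cross} if the four intersections of their roots are non-empty.
Distinct walls, with roots $\alpha$ and $\beta$, cross if and only if $|B(\alpha,\beta)|<1$, if and only if their reflections generate a finite group.

The next lemma is a weak form of the Zariski density theorem of Benoist and de la Harpe \cite{BH}. We give a direct proof.

\begin{lem}\label{avoid}
    Assume that $(W,S)$ is irreducible, that $|S|\geq3$, and that $m_{st}=\infty$ for some $s,t\in S$.
    Given finitely many walls, there is a further wall that crosses none of them.
\end{lem}
\begin{proof}
    Passing to a standard parabolic subgroup, we may assume that $S$ is finite.
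    Let $\xi=\alpha_s+\alpha_t$ and $u=st$. A computation gives
    \[ (u-1)^2x=-4B(x,\xi)\,\xi,\qquad (u-1)^3=0,\qquad u^n\alpha_s=\alpha_s+2n\xi . \]
    Thus $u^nx$ is a polynomial in $n$, in which $n^2$ has coefficient $-2B(x,\xi)\xi$.
    The vector $\xi$ is isotropic. It is not in the radical of $B$, since a third generator is joined to $s$ or $t$ in $\Sigma$.
    The quotient $\bar V$ of $V$ by the radical is an irreducible $W$-module \cite[Section 6.3]{Hum}, so it is spanned by the orbit $W\xi$.

    Join two vectors of $W\xi$ if they are not orthogonal. We claim that this graph is connected.
    The spans $V_i\subseteq\bar V$ of its components are pairwise orthogonal with sum $\bar V$, so they are non-degenerate and intersect trivially.
    Each contains a non-zero isotropic vector, and hence has dimension at least $2$.
    Every reflection therefore fixes a non-zero vector of $V_i$. Since it permutes the $V_i$, it stabilizes each of them. The claim follows by irreducibility.

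    Let $\Psi$ be the set of roots of the given walls.
    Choose a walk $\xi_0,\dots,\xi_k$ in our graph such that each $\gamma\in\Psi$ is non-orthogonal to some $\xi_j$.
    Write $\xi_j=w_j\xi$ and $u_j=w_juw_j^{-1}$. The map
    \[ p(n_1,\dots,n_k)=u_k^{n_k}\cdots u_1^{n_1}\xi_0\in W\xi \]
    is polynomial, and its coefficient of $n_1^2\cdots n_j^2$ is a non-zero multiple of $\xi_j$.
    So $\prod_{\gamma\in\Psi}B(p,\gamma)$ is a non-zero polynomial, and there is a $w\in W$ with $B(w\xi,\gamma)\neq0$ for all $\gamma\in\Psi$.
    For large $n$, the root $\beta=w(\alpha_s+2n\xi)$ satisfies $|B(\beta,\gamma)|>1$ for all $\gamma\in\Psi$.
\end{proof}

Two sets are {\em nested} if one contains the other.
The {\em disjointness graph} of a family of sets joins two members if they are disjoint.

\begin{lem}\label{roots}
    Assume that $(W,S)$ is irreducible and that $m_{st}=\infty$ for some $s,t\in S$.
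    \begin{enumerate}[\rm (1)]
        \item The disjointness graph of the roots is connected.
        \item If the roots $\alpha$ and $\beta$ are not nested, then $\beta\setminus\alpha$ contains a root.
        \item If $|S|\geq3$, there are three pairwise disjoint roots.
    \end{enumerate}
\end{lem}
\begin{proof}
    If $|S|=2$, then no two walls cross.

    (1) Opposite roots are disjoint, and two walls that do not cross have a pair of disjoint roots. If two walls cross, apply Lemma~\ref{avoid} to them.

    (2) If the two walls do not cross, then $\beta\setminus\alpha$ equals $\beta$ or $-\alpha$.
    Otherwise their reflections generate a finite dihedral group $H$.
    The walls of $H$ cross pairwise and cut $W$ into sectors, which $H$ permutes transitively. The set $\beta\setminus\alpha$ contains a sector.
    By Lemma~\ref{avoid}, there is a further wall $M$ crossing no wall of $H$.
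    For each wall of $H$, one of the two roots of $M$ lies on one side of it.
    This is the same root of $M$ for all walls of $H$, because these cross pairwise.
    So one sector contains a root, and hence all sectors do.

    (3) If two walls cross, apply (2) to their four intersections. Otherwise $m_{st}=\infty$ for all $s\neq t$, and the roots $-\alpha_s$ are pairwise disjoint.
\end{proof}

\section{Colored buildings}\label{se:col}

\subsection{Definition}

\begin{defn}
    A {\em colored building} is a building $\Delta$ of type $(W,S)$, with a partition $S=S_0\sqcup S_1$ and maps $h_s\colon\Ch\to Y_s$ for $s\in S_1$, such that the following hold.
    \begin{enumerate}[(C1)]
        \item If $s\in S_0$, then every $s$-panel has two chambers.
        \item If $s\in S_1$, then $m_{st}\in\{2,\infty\}$ for all $t\neq s$. The map $h_s$ is bijective on each $s$-panel and constant on each panel of another type.
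    \end{enumerate}
\end{defn}

For $S_1=S$, this is a semi-regular right-angled building with legal colorings as in \cite{DSS,BDM}.
For $S_0=S$, it is the Cayley graph of an arbitrary Coxeter system.
The mixed case is modeled on the periagroups of Genevois \cite{Gen}.
From now on, $\Delta$ is a colored building.

Put $Y_s=\{s\}$ for $s\in S_0$, and let $Y=\bigsqcup_{s\in S}Y_s$.
For a chamber $c$ and $y\in Y_s$, we define a chamber $c\cdot y$ in the $s$-panel of $c$.
It is the chamber of color $y$ if $s\in S_1$, and the chamber different from $c$ if $s\in S_0$. Let
\[ \lambda(c)=\{h_s(c)\mid s\in S_1\}=\{y\in Y\mid c\cdot y=c\}. \]
Then $y\mapsto c\cdot y$ is a bijection from $Y\setminus\lambda(c)$ to the set of neighbors of $c$.
The sets $\lambda(c)$ are precisely the transversals of $(Y_s)_{s\in S_1}$ that differ from a given one of them in finitely many places.

A cell of type $\{s,t\}$ with $m_{st}>2$ is a cycle of length $2m_{st}$.
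If $m_{st}=2$, it is a product of two panels, and $Y_s$ and $Y_t$ each act on their own coordinate.

\subsection{Walls and wings}

The {\em wings} of an $s$-panel $\Pa$ are the sets
\[ X_s(c)=\{x\in\Ch\mid\proj_\Pa(x)=c\},\qquad c\in\Pa, \]
as in \cite{Cap}. They partition $\Ch$, and they are connected, since $X_s(c)$ contains every minimal gallery from $c$ to one of its chambers.
For any $c'\neq c$ in $\Pa$ we have $X_s(c)=\{x\mid\dist(x,c)<\dist(x,c')\}$, so every automorphism of the graph $\Delta$ permutes the wings.
We write $X^c$ for the complement of a wing $X$.

Two panels in a cell of rank $2$ are {\em opposite} if they are antipodal edges of a cycle, or distinct panels of the same type in a product.
By (B1), opposite panels have the same wings.
A {\em wall} of $\Delta$ is a class of the equivalence relation generated by opposition.

\begin{lem}\label{wall}
    If a panel $\Qa$ meets two wings of a panel $\Pa$, then $\Pa$ and $\Qa$ belong to the same wall. In particular, they have the same wings.
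\end{lem}
\begin{proof}
    Let $x,x'\in\Qa$ have distinct projections $c,c'$ on $\Pa$.
    Then $\dist(c,x)+1=\dist(c',x)\leq\dist(c',x')+1$, and by symmetry $\dist(c,x)=\dist(c',x')$.
    So there are minimal galleries $(c,c',\dots,x')$ and $(c,\dots,x,x')$.
    An elementary homotopy does not change the set of walls in which a gallery has a step.
    By (B2), the second gallery has a step in the wall of $\Pa$.
    Such a step passes from one wing of $\Pa$ to another, so it is the last step.
\end{proof}

\begin{coro}\label{chains}
    If $X\subsetneq X'$ are wings, then $X'$ contains all neighbors of all chambers of $X$.
    Hence an infinite strictly increasing sequence of wings has union $\Ch$,
    and each ball meets only finitely many terms of a strictly decreasing sequence of wings.
\end{coro}
\begin{proof}
    Suppose that $c\in X$ has a neighbor outside $X'$. By Lemma~\ref{wall}, both $X$ and $X'$ are wings of the panel containing these two chambers. Both contain $c$, so $X=X'$.
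\end{proof}

Let $\alpha$ be a root of an apartment $\Ap$. Choose $c\in\alpha$ that is $s$-adjacent to a chamber of $-\alpha$, and put $X_\alpha=X_s(c)$.
Then $X_\alpha\cap\Ap=\alpha$, and $X_\alpha$ is independent of the choice by Lemma~\ref{wall}. Notice that $X_\alpha\cap X_{-\alpha}=\emptyset$.

\begin{lem}\label{compare}
    If $\alpha\subsetneq\beta$ are roots of $\Ap$, then $X_{-\alpha}\cup X_\beta=\Ch$.
    Consequently, nested roots give nested wings and disjoint roots give disjoint wings.
\end{lem}
\begin{proof}
    Let $\rho$ be the retraction onto $\Ap$ centered at some $c\in\beta\setminus\alpha$.
    By (B1) and the description of the cells, $\rho$ maps opposite panels to opposite or equal panels. So it maps each wall of $\Delta$ into a wall of $\Ap$.
    Suppose that $x\notin X_{-\alpha}\cup X_\beta$.
    By Lemma~\ref{wall}, a minimal gallery from $c$ to $x$ has steps in the walls of both wings.
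    Its image is a minimal gallery of $\Ap$ that passes through the walls of $\alpha$ and $\beta$.
    Then $\rho(x)\in\alpha\setminus\beta$, which is impossible.
\end{proof}

We call $\Delta$ {\em branching} if it is irreducible, if $m_{st}=\infty$ for some $s,t$, and if it is not a thin building of rank $2$.

\begin{prop}\label{wings}
    Assume that $\Delta$ is branching.
    \begin{enumerate}[\rm (1)]
        \item The disjointness graph of the wings is connected.
        \item If the wings $X$ and $X'$ are not nested, then $X\setminus X'$ contains a wing.
        \item There are three pairwise disjoint wings.
    \end{enumerate}
\end{prop}
\begin{proof}
    Two wings $X_s(c)$ and $X_t(d)$ come from roots of any apartment containing $c$ and $d$.
    So the statements follow from Lemmas~\ref{roots} and~\ref{compare}, except for (3) when $|S|=2$. In that case, use the wings of a thick panel.
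\end{proof}

\subsection{Retractions onto residues}

Fix a chamber $c_0$, and let $\Ra_J$ be its residue of type $J\subseteq S$.
The projection onto $\Ra_J$ may change the type of an edge when some $m_{st}$ is odd, so we need a different map.
For $S_0=S$, the map below is the parabolic map of \cite{BFL}.

\begin{prop}\label{retraction}
    For each $J\subseteq S$ there is a map $\pi\colon\Ch\to\Ra_J$ with the following properties.
    \begin{enumerate}[\rm (1)]
        \item It is the identity on $\Ra_J$, and $\pi(\Ra_{J'})\subseteq\Ra_{J\cap J'}$ for all $J'\subseteq S$.
        \item It maps each $s$-panel $\Pa$ into an $s$-panel. If it is not constant on $\Pa$, then $h_u(\pi(c))=h_u(c)$ for all $c\in\Pa$ and all $u\in S_1\setminus\st(s)$.
    \end{enumerate}
\end{prop}
\begin{proof}
    Consider pairs $(p,I)$ with $p\in\Ra_J$ and $I\subseteq J$. For $y\in Y_s$, define
    \[ (p,I)*y=\begin{cases}
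        (p\cdot y,\ I) & \text{if } s\in S_1\cap I,\\
        (p,\ I\cap\st(s)) & \text{if } s\in S_1\setminus I,\\
        (p',\ I) & \text{if } s\in S_0\cap I,\\
        (p,\ I) & \text{if } s\in S_0\setminus I,
    \end{cases} \]
    where $p'$ is the one of $p$ and $p\cdot s$ that is further from $c_0$.

    Suppose that $m_{st}=2$, and let $y\in Y_s$ and $z\in Y_t$.
    The operation $*y$ does not affect whether $t\in I$, nor does $*z$ affect whether $s\in I$, and their effects on $I$ commute.
    By (B1), their effects on $p$ concern separate coordinates of the $\{s,t\}$-residue of $p$. So the two operations commute.

    Suppose that $2<m_{st}<\infty$, so $s,t\in S_0$. The two alternating words of length $m_{st}$ in $s$ and $t$ have the same effect.
    Indeed, both leave $I$ unchanged and move $p$ to the chamber furthest from $c_0$ in its residue of type $I\cap\{s,t\}$.

    Given $c$, take a minimal gallery $c_0,\ c_0\cdot y_1,\ \dots,\ c_0\cdot y_1\cdots y_n=c$, and put
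    \[ (\pi(c),I(c))=(c_0,J)*y_1*\dots*y_n . \]
    This is well defined by (B2) and the two preceding paragraphs. Statement (1) is immediate.

    For (2), let $b=\proj_\Pa(c_0)$. Every other chamber of $\Pa$ is reached by appending a letter of $Y_s$ to a minimal gallery ending in $b$.
    So $\pi(\Pa)$ lies in the $s$-panel of $\pi(b)$, and it is a single chamber unless $s\in I(b)$.
    Assume that $s\in I(b)$, and let $u\in S_1\setminus\st(s)$.
    In the computation of $\pi(b)$, the second rule was never applied to a letter of $Y_u$, since it would have removed $s$ from $I$.
    So the first rule was applied to all those letters, and $h_u(\pi(b))=h_u(b)$. Finally, $h_u$ is constant on $s$-panels.
\end{proof}

\section{Universal group of a colored building}\label{se:univ}

\subsection{Definition}

Let $\Fm$ be the group of permutations $f$ of $Y$ that permute the sets $Y_s$ according to an automorphism $\tau_f$ of $\Sigma$, and that permute the sets $\lambda(c)$.
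The second condition is automatic when $S$ is finite.

\begin{defn}
    Let $F\leq\Fm$ be any subgroup. The {\em universal group} $U=U(F)$ consists of the permutations $g$ of $\Ch$ such that for each chamber $c$ there is a $\sigma(g,c)\in F$ with
    \[ g(c\cdot y)=g(c)\cdot\sigma(g,c)(y)\quad\text{for all } y\in Y. \]
    We let $U^+$ be the normal subgroup of $U$ generated by the pointwise stabilizers $\Fix_U(X)$ of the wings $X$.
\end{defn}

The {\em local action} $\sigma(g,c)$ is unique and maps $\lambda(c)$ to $\lambda(gc)$, and we have $\sigma(gh,c)=\sigma(g,hc)\sigma(h,c)$.
Thus $U$ is a group of automorphisms of the graph $\Delta$. We give it the permutation topology.
A permutation that agrees with some element of $U$ on each ball of radius $1$ belongs to $U$.

\begin{exa}
    If $S_1=S$ and $F=\Fm\cap\prod_sG^s$ with $G^s\leq\Sym(Y_s)$, then $U$ is the universal group of \cite{DSS,BDM}.
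    If $S_0=S$ and $W$ is right-angled, then $U$ is the universal group of \cite{AL}.

    If $S_0=S$ or $S_1=S$, then $U(\Fm)$ is the full automorphism group of the graph $\Delta$.
    Indeed, a graph automorphism permutes the panels, so it induces a permutation of $S$ at each chamber $c$.
    This permutation preserves $\Sigma$: if $c'$ and $c''$ are neighbors of $c$ of types $s\neq t$,
    then $m_{st}$ is the infimum of the $m$ for which some chamber is at distance $m$ from $c$ and at distance $m-1$ from both $c'$ and $c''$.
\end{exa}

\subsection{Basic properties}

For a chamber $c$ and $s\in S$, let
\[ F_{c,s}=\{f\in F\mid f(\lambda(c))=\lambda(c),\text{ and $f$ fixes $Y_t$ pointwise for all } t\in\st(s)\}. \]
This group depends only on $s$ and on the colors $h_u(c)$ with $u\in S_1\setminus\st(s)$.
We call $F$ {\em flexible} if some $F_{c,s}$ is non-trivial.
We call a map $\varphi\colon\Ch\to F$ {\em admissible} if $\varphi(c)^{-1}\varphi(c')\in F_{c,s}$ whenever $c$ and $c'$ are $s$-adjacent.
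The next two lemmas identify the families of local actions of elements of $U$; compare the portraits in \cite{HIM}.

\begin{lem}\label{admissible}
    For each $g\in U$, the map $c\mapsto\sigma(g,c)$ is admissible.
\end{lem}
\begin{proof}
    Let $c\neq c'$ be $s$-adjacent. Write $f=\sigma(g,c)$, $f'=\sigma(g,c')$ and $t^*=\tau_f(t)$ for $t\in S$.
    The edge $\{gc,gc'\}$ has type $s^*$, so $\tau_{f'}(s)=s^*$.
    If $s\in S_1$, then $c\cdot y=c'\cdot y$ for all $y\in Y_s$. In either case, $f$ and $f'$ agree on $Y_s$.

    Let $t\in\st(s)\setminus\{s\}$ and $m=m_{st}$, and let $c''\neq c$ be $t$-adjacent to $c$.
    The $\{s,t\}$-residue of $c$ contains a chamber $e$ at distance $m$ from $c$ and at distance $m-1$ from $c'$ and $c''$.
    Then $\delta(gc,ge)$ has length $m$ and is shortened on the left by both $s^*$ and $t^*$. So it is the longest element of $\langle s^*,t^*\rangle$.
    The minimal gallery from $gc'$ to $ge$ therefore starts with type $t^*$, whence $\tau_{f'}(t)=t^*$.
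    If $t\in S_0$, this says that $f$ and $f'$ agree on $Y_t$.
    If $t\in S_1$, then $m=2$, and for $z=h_t(c'')=h_t(e)$ we get
    \[ f(z)=h_{t^*}(gc'')=h_{t^*}(ge)=f'(z). \]
    As $c''$ is arbitrary, $f$ and $f'$ agree on all but at most one element of $Y_t$, and hence on $Y_t$.

    Finally, $\lambda(c)$ and $\lambda(c')$ agree outside $Y_s$, and $\lambda(gc)$ and $\lambda(gc')$ agree outside $Y_{s^*}$.
    Since $f$ and $f'$ agree on $Y_s$, it follows that $f'(\lambda(c))=\lambda(gc)=f(\lambda(c))$.
\end{proof}

\begin{lem}\label{integrate}
    Let $\varphi$ be admissible, and let $c_1,e_1$ be chambers such that $\varphi(c_1)$ maps $\lambda(c_1)$ to $\lambda(e_1)$.
    There is a unique $g\in U$ with $gc_1=e_1$ and $\sigma(g,c)=\varphi(c)$ for all $c$.
\end{lem}
\begin{proof}
    Uniqueness is clear. Consider the pairs $(c,e)$ such that $\varphi(c)$ maps $\lambda(c)$ to $\lambda(e)$.
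    For $y\notin\lambda(c)$, join $(c,e)$ to $(c\cdot y,\ e\cdot\varphi(c)(y))$.
    By admissibility, the latter is again such a pair, and the relation is symmetric.
    Both projections from the resulting graph to $\Delta$ are coverings of graphs.

    Let $(c,e)$ be a vertex and $f=\varphi(c)$. Let $\Qa$ be a cell of type $J$ containing $c$, and $\Qa'$ the cell of type $\tau_f(J)$ containing $e$.
    By the description of the cells, there is a bijection $\iota\colon\Qa\to\Qa'$ with $\iota(c)=e$ and $\iota(x\cdot y)=\iota(x)\cdot f(y)$ for all $y\in\bigcup_{t\in J}Y_t$.
    Since $J\subseteq\st(s)$ for each $s\in J$, every $\varphi(x)$ with $x\in\Qa$ agrees with $f$ on these letters $y$.
    So the pairs $(x,\iota(x))$ form a lift of both $\Qa$ and $\Qa'$.
    Thus, under either projection, all lifts of closed galleries in cells are closed.
    By (B3), both projections are bijective on the component of $(c_1,e_1)$. This component defines $g$.
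\end{proof}

Constant maps are admissible, which leads to the following subgroups.

\begin{defn}
    Let $D=D(F)$ be the group of all $g\in U$ such that $\sigma(g,c)$ is independent of $c$, and let $K$ be the kernel of the resulting homomorphism $D\to F$.
    Let $D_{c,s}$ be the group of elements of $D$ that fix $c$ and have local action in $F_{c,s}$.
    We write $D^+$ for the normal subgroup of $D$ generated by all the $D_{c,s}$.
\end{defn}

By Lemma~\ref{integrate}, $D_{c,s}\cong F_{c,s}$. This group fixes the $\st(s)$-residue of $c$ pointwise.
The group $K$ does not depend on $F$, and it acts regularly on each fiber of $\lambda$.
If $m_{st}=\infty$ for some $s,t$, then $K\neq1$, since a suitable gallery of type $stst$ returns to its initial colors.

\subsection{Extending elements of the universal group}

For $J\subseteq S$, let $N_J$ be the group of all $g\in U$ that fix $c_0$ and have trivial local action at every chamber of $\Ra_J$.
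Equivalently, $N_J$ is the fixator of $\Ra_J$ together with all its neighbors.

\begin{prop}\label{product}
    For all $J,J'\subseteq S$, we have $N_{J\cap J'}=N_{J'}N_J$.
\end{prop}
\begin{proof}
    One inclusion is clear. Let $g\in N_{J\cap J'}$, and let $\pi\colon\Ch\to\Ra_J$ be as in Proposition~\ref{retraction}.
    The map $c\mapsto\sigma(g,\pi(c))$ is admissible.
    Indeed, if $c$ and $c'$ are $s$-adjacent and $\pi(c)\neq\pi(c')$, then $\pi(c)$ and $\pi(c')$ are $s$-adjacent and $F_{\pi(c),s}=F_{c,s}$, so Lemma~\ref{admissible} applies.
    By Lemma~\ref{integrate}, there is an $h\in U$ that fixes $c_0$ and has these local actions.
    Since $\pi(\Ra_{J'})\subseteq\Ra_{J\cap J'}$, we have $h\in N_{J'}$.
    Since $\pi$ is the identity on $\Ra_J$, we have $h^{-1}g\in N_J$.
\end{proof}

\subsection{Fixators of star residues}

In a right-angled building, the residues of type $\st(s)$ are the $s$-tree-walls, and the next lemma is the independence property of \cite{Cap,DSS}.
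For Coxeter groups, the idea of cutting along such a residue goes back to \cite{HP,White}.

\begin{lem}\label{cut}
    If $\Ra$ is a residue of type $\st(s)$, then $\Fix_U(\Ra)\leq U^+$. In particular, $D^+\leq U^+$.
\end{lem}
\begin{proof}
    We may assume that there is a $t\notin\st(s)$, since otherwise $\Ra=\Ch$.
    Choose $c\in\Ra$, and let $\Ra'$ be its residue of type $\st(s)\setminus\{s\}$.
    Let $E$ be the set of edges from $\Ra'$ to the complement of $\Ra$.

    Suppose that a cell $\Qa$ contains an edge of $E$. The type of $\Qa$ contains an element outside $\st(s)$, so it does not contain $s$.
    Hence $\Qa\cap\Ra=\Qa\cap\Ra'$, and the edges of $E$ in $\Qa$ are exactly those that leave this subset of $\Qa$.
    So every closed gallery in a cell has an even number of steps in $E$. By (B3), every closed gallery does.
    Thus there is a partition $\Ch=C\sqcup C'$ such that $E$ is the set of edges between $C$ and $C'$, and we may assume that $\Ra\subseteq C'$.

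    Let $c'$ be an $s$-neighbor of $c$, and let $d$ and $d'$ be $t$-neighbors of $c$ and $c'$, respectively. Then $d\in C$ and $d'\in C'$.
    The wings $X_t(d)$ and $X_t(d')$ are connected, and they avoid $\Ra$ because $\Ra\subseteq X_t(c)\cap X_t(c')$.
    So they lie in $C$ and $C'$, respectively.

    Now let $g\in\Fix_U(\Ra)$. It preserves $E$, and hence $C$ and $C'$. Let $g_1$ act as $g$ on $C$ and trivially on $C'$.
    On a ball of radius $1$, the permutation $g_1$ agrees with $g$ if the center is in $C\cup\Ra'$, and with the identity otherwise. So $g_1\in U$.
    Since $g_1$ fixes $X_t(d')$ and $g_1^{-1}g$ fixes $X_t(d)$, we get $g\in U^+$.
\end{proof}

\subsection{Normal subgroups of the universal group}

In this subsection, $\Delta$ is branching.
We say that $H\leq U(\Fm)$ {\em flips} if for every wing $X$ there is an $h\in H$ with $h(X^c)\subseteq X$.

\begin{lem}\label{flip}
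    \begin{enumerate}[\rm (1)]
        \item The group $D(\Fm)$ flips.
        \item If $H$ flips, then for any wings $X$ and $X'$ there is an $h\in H$ with $h(X^c)\subseteq X'$.
        \item Every wing is one of three pairwise disjoint wings, and contains two disjoint wings.
    \end{enumerate}
\end{lem}
\begin{proof}
    (1) Let $X=X_s(c)$. There is a chamber $d$ with $X_s(c)\cup X_s(d)=\Ch$.
    If $s\in S_0$, take $d=c\cdot s$.
    If $s\in S_1$, choose $t$ with $m_{st}=\infty$, take a $t$-neighbor $d$ of $c$, and apply Lemma~\ref{compare} to an apartment containing $c$ and $d$.
    By Lemma~\ref{integrate}, some type-preserving $h\in D(\Fm)$ maps $c$ to $d$. Then $h(X^c)=X_s(d)^c\subseteq X$.

    (2) By Proposition~\ref{wings}(1), there are wings $X=X_0,\dots,X_n=X'$ with $X_{i-1}\subseteq X_i^c$. Compose elements that map $X_i^c$ into $X_i$.

    (3) Let $Z_1,Z_2,Z_3$ be pairwise disjoint wings. A wing $X$ lies in the complement of another wing, so by (1) and (2) some $h$ maps it into $Z_1$.
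    Then $X$, $h^{-1}Z_2$ and $h^{-1}Z_3$ are pairwise disjoint.
    Likewise, some element maps $Z_1^c\supseteq Z_2\cup Z_3$ into $X$.
\end{proof}

\begin{lem}\label{displace}
    For each non-trivial $g\in U(\Fm)$, there is a wing $Z$ with $gZ\cap Z=\emptyset$.
\end{lem}
\begin{proof}
    Suppose that there is no such wing, and let $X$ be any wing.
    Then $X\setminus g^{-1}X$ contains no wing, so $X$ and $gX$ are nested by Proposition~\ref{wings}(2).

    Suppose that $gX_1\neq X_1$ for some wing $X_1$. Replacing $g$ by its inverse if necessary, we have $X_1\subsetneq gX_1$,
    so the wings $g^nX_1$ exhaust $\Ch$ by Corollary~\ref{chains}.
    Choose $X_2$ and $X_3$ so that the three wings are pairwise disjoint.
    For $i=2,3$, the wing $g^nX_i$ is disjoint from $g^nX_1$, so it cannot contain $X_i$ for all $n\geq0$. Hence $gX_i\subsetneq X_i$.
    The two increasing sequences $g^{-n}X_2$ and $g^{-n}X_3$ then both exhaust $\Ch$, although their terms are disjoint for each $n$.
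    This contradiction shows that $g$ stabilizes every wing. Since wings separate chambers, $g=1$.
\end{proof}

\begin{coro}\label{inherit}
    A non-trivial subgroup $N\leq U(\Fm)$ that is normalized by a flipping subgroup $H$ also flips.
\end{coro}
\begin{proof}
    Choose $n\in N$ and a wing $Z$ with $nZ\cap Z=\emptyset$. Given a wing $X$, choose $h\in H$ with $h(X^c)\subseteq Z$. Then $h^{-1}nh$ maps $X^c$ into $X$.
\end{proof}

\begin{prop}\label{monolith}
    If $U^+\neq1$, then $U^+$ is infinite, and it is contained in every non-trivial subgroup $N\leq U$ that it normalizes.
\end{prop}
\begin{proof}
    The group $D(\Fm)$ normalizes $K\neq1$, the group $K\leq U$ normalizes $U^+$, and $U^+$ normalizes $N$.
    By Corollary~\ref{inherit}, the groups $K$, $U^+$ and $N$ all flip.

    Let $X$ be a wing and $v\in\Fix_U(X)$. We apply the commutator argument of Tits \cite{Tits}.
    Choose disjoint wings $Z_1,Z_2\subseteq X$ and $n\in N$ with $n(Z_1^c)\subseteq Z_2$.
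    Then $nZ_2\subsetneq Z_2$, so $n$ has infinite order, and $n^i(X^c)\subseteq n^{i-1}Z_2$ for all $i\geq1$.
    So the sets $n^i(X^c)$ with $i\geq0$ are pairwise disjoint, and each ball meets only finitely many of them by Corollary~\ref{chains}.
    Hence the product
    \[ w=\prod_{i\geq0}n^ivn^{-i} \]
    of permutations with disjoint supports lies in $U$. It fixes $Z_1$, so $w\in U^+$.
    We conclude that $v=(wnw^{-1})n^{-1}\in N$.
    Taking $N=U^+$ shows that $U^+$ is infinite.
\end{proof}

\subsection{Simplicity of the universal group}

The following condition holds trivially in finite rank.
\begin{itemize}
    \item[(FD)] There is a finite set $J\subseteq S$ with $\bigcap_{s\in J}\st(s)=\bigcap_{s\in S}\st(s)$.
\end{itemize}

We can now prove our main theorem.

\begin{thm}\label{main}
    Let $\Delta$ be a colored building of irreducible type and rank at least $2$, and let $F\leq\Fm$ be any subgroup.
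    \begin{enumerate}[\rm (1)]
        \item If $F$ is not flexible, then $U=D$ and $U^+=1$.
        \item If $F$ is flexible, then $U^+$ is an infinite simple group, and it is contained in every non-trivial normal subgroup of $U$.
        \item Assume {\rm (FD)}. Then $U^+$ contains the fixator of every ball of radius $1$, and the inclusion $D\leq U$ induces an isomorphism
            \[ D/D^+\cong U/U^+ . \]
    \end{enumerate}
    In particular, $U^+$ is open if $\Delta$ is locally finite. If $F$ is flexible and {\rm (FD)} holds, then $U$ is simple if and only if $D=D^+$.
\end{thm}
\begin{proof}
    For $g\in U$ and a chamber $c$, let $\gamma_c(g)$ be the unique element of $D$ that agrees with $g$ on the ball of radius $1$ around $c$. It exists by Lemma~\ref{integrate}.
    If $c$ and $c'$ are $s$-adjacent, then $\gamma_c(g)^{-1}\gamma_{c'}(g)\in D_{c,s}$ by Lemma~\ref{admissible}.
    Also $\gamma_c(gh)=\gamma_{hc}(g)\gamma_c(h)$. Therefore
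    \[ \theta\colon U\to D/D^+\colon g\mapsto\gamma_c(g)D^+ \]
    is a homomorphism that does not depend on $c$. On $D$ it is the quotient map.

    Every wing $X_s(c)$ contains a ball of radius $1$.
    Indeed, choose $t$ with $m_{st}\geq3$ and a $t$-neighbor $d$ of $c$.
    If $\dist(d,x)\leq1$, then $s$ does not shorten $\delta(c,x)$ on the left, so $x\in X_s(c)$.
    It follows that $U^+\leq\ker\theta$.

    (1) Here admissible maps are constant and $D^+=1$. So $U=D$ and $\theta$ is injective.

    (2) If $F_{c,s}\neq1$, then $\st(s)\neq S$. In a thin building of rank $2$ all the groups $F_{c,s}$ are trivial. So $\Delta$ is branching.
    By Lemma~\ref{cut}, $U^+\geq D^+\neq1$. Now apply Proposition~\ref{monolith} to the normal subgroups of $U$ and of $U^+$.

    (3) Let $I=\bigcap_{s\in S}\st(s)$. If $t\in I$, then $\st(t)=S$, so $F_{c,t}=1$ for all $c$.
    Hence the local action of each $g\in U$ is constant on $\Ra_I$, and $N_\emptyset=N_I$.
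    Write $I=\st(s_1)\cap\dots\cap\st(s_k)$. Proposition~\ref{product} and Lemma~\ref{cut} give
    \[ N_\emptyset=N_{\st(s_1)}\cdots N_{\st(s_k)}\leq U^+ . \]
    The group $N_\emptyset$ is the fixator of the ball of radius $1$ around the arbitrary chamber $c_0$.
    If $g\in\ker\theta$, then $\gamma_{c_0}(g)\in D^+\leq U^+$ and $\gamma_{c_0}(g)^{-1}g\in N_\emptyset$. So $\ker\theta=U^+$.
\end{proof}

\section{The quotient $U/U^+$}\label{se:quot}

In this section, $S$ is finite, $|S|\geq2$ and $(W,S)$ is irreducible.
Let $P\leq\Aut(\Sigma)$ preserve $S_1$, and let $G^s\leq\Sym(Y_s)$ for $s\in S_1$.
We assume that along each $P$-orbit the pairs $(G^s,Y_s)$ are copies of a single permutation group, so that $P$ acts on $Y$.
We also assume that $G^s$ is transitive unless $P$ fixes $s$. We take
\[ F=\Bigl(\prod_{s\in S_1}G^s\Bigr)\rtimes P . \]
The groups of \cite{DSS,BDM} correspond to $P=1$.

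\subsection{Generators and relations}

Let $P^+$ be the normal subgroup of $P$ generated by the pointwise stabilizers of the stars $\st(s)$.
For $s\in S_1$, let $(G^s)^+$ be the subgroup generated by the point stabilizers of $G^s$.
Let $O_s$ be the set of orbits of $G^s$, with an arbitrary group structure, and put
\[ E_s=G^s/(G^s)^+\times O_s . \]
For $s\in S_0$, put $E_s=\langle s\rangle$. The group $P$ permutes the groups $E_s$ through our identifications.
Let $\Pi$ be the quotient of the free product of the $E_s$ by the relations
\begin{align*}
    [E_s,E_t]&=1 && \text{if } m_{st}=2,\\
    (st)^{m_{st}}&=1 && \text{if } 2<m_{st}<\infty,\\
    a(e)&=e && \text{for all } a\in P^+,\ s\in S,\ e\in E_s .
\end{align*}
Then $P/P^+$ acts on $\Pi$. Let $\Pi_0$ be the kernel of the natural map $\Pi\to\prod_{s\in S_1}O_s$.
Thus $\Pi_0=\Pi$ when all the $G^s$ are transitive.

\begin{thm}\label{quotient}
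    The group $F$ is flexible if and only if $P^+\neq1$ or some $G^s$ does not act freely. In all cases,
    \[ U/U^+\cong\Pi_0\rtimes P/P^+ . \]
\end{thm}
\begin{proof}
    For $\gamma\in D$, write $\tau_\gamma\in P$ for its permutation of the types.
    By the transitivity assumption, $F_{c,s}$ maps onto the pointwise stabilizer of $\st(s)$ in $P$.
    The kernel of this map is the product of the stabilizers of $h_t(c)$ in $G^t$, over all $t\in S_1\setminus\st(s)$.
    Each $t\in S_1$ lies outside some star. This proves the first statement, and shows that
    \begin{equation}\label{eq:stab}
        \text{the stabilizer of $c$ in $D^+$ is } \{\gamma\in D\mid\gamma c=c,\ \tau_\gamma\in P^+\}.
    \end{equation}
    In the same way, the stabilizer of $c$ in $D$ maps onto $P$.
    By Theorem~\ref{main}, it remains to compute $D/D^+$.

    For $s\in S_1$, choose a point $y_o$ in each orbit $o\in O_s$, consistently along $P$-orbits.
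    Define a surjection $Y_s\to E_s\colon y\mapsto\bar y$ by sending $gy_o$ to $(g(G^s)^+,o)$. Its fibers are the $(G^s)^+$-orbits.
    Label an oriented $s$-edge $(c,c')$ by
    \[ \ell(c,c')=\overline{h_s(c)}^{\,-1}\,\overline{h_s(c')}\in E_s \quad\text{if } s\in S_1, \]
    and by $\ell(c,c')=s$ if $s\in S_0$. Put $\ell(c,c)=1$.
    Then $\ell(\gamma c,\gamma c')=\tau_\gamma(\ell(c,c'))$ for all $\gamma\in D$.

    The product of the labels along a closed gallery in a cell is trivial in $\Pi$.
    By (B3), multiplying the labels along galleries from $c_0$ defines a map $\mu\colon\Ch\to\Pi$.
    It is surjective, and $\mu(\gamma c)=\mu(\gamma c_0)\,\tau_\gamma(\mu(c))$ for all $\gamma\in D$. Hence
    \[ \psi\colon D\to\Pi\rtimes P/P^+\colon\gamma\mapsto(\mu(\gamma c_0),\ \tau_\gamma P^+) \]
    is a homomorphism.
    If $\gamma\in D_{c,s}$, then $\tau_\gamma\in P^+$ and $\mu(c)=\mu(\gamma c_0)\mu(c)$, so $\psi(\gamma)=1$. Thus $D^+\leq\ker\psi$.

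    A chamber $c$ is in the $D$-orbit of $c_0$ if and only if $h_s(c)$ and $h_s(c_0)$ lie in the same $G^s$-orbit for all $s\in S_1$, that is, if and only if $\mu(c)\in\Pi_0$.
    So the image of $\psi$ is $\Pi_0\rtimes P/P^+$.

    To find the kernel, write $[c]$ for the $D^+$-orbit of $c$.
    For $e\in E_s$, put $[c]e=[c']$, where $c'$ is a chamber in the $s$-panel of $c$ with $\ell(c,c')=e$. We check that this is well defined.
    For $s\in S_1$, applying \eqref{eq:stab} to the chambers of this panel shows that $D^+$ induces all of $(G^s)^+$ on it. So the choice of $c'$ is irrelevant.
    Next, \eqref{eq:stab} shows that $e$ and $a(e)$ lead from $c$ to the same orbit, for every $a\in P^+$.
    Since $\tau_\gamma\in P^+$ for all $\gamma\in D^+$, the result then depends only on $[c]$.

    The multiplication in each $E_s$ and the first two families of relations are respected, as one sees inside the cells. We have just checked the third family.
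    We obtain a right action of $\Pi$ on the set of $D^+$-orbits, with $[c]=[c_0]\mu(c)$.
    If $\psi(\gamma)=1$, then $[\gamma c_0]=[c_0]$ and $\tau_\gamma\in P^+$, so $\gamma\in D^+$ by \eqref{eq:stab}.
\end{proof}

\subsection{Right-angled buildings}

\begin{coro}\label{criterion}
    Assume that $S_1=S$. Then $U$ is simple if and only if the following three conditions hold.
    \begin{enumerate}[\rm (1)]
        \item $P=P^+$.
        \item For each $s$, either $G^s=(G^s)^+$, or $G^s/(G^s)^+$ is perfect and the $P$-orbit of $s$ contains two distinct commuting generators.
        \item The generators $s$ for which $G^s$ is intransitive commute pairwise.
    \end{enumerate}
\end{coro}
\begin{proof}
    The group $\Pi$ is a graph product with one vertex for each $P^+$-orbit on $S$. Two orbits are joined if they contain commuting generators.
    The vertex group of the orbit of $s$ is $E_s$, except that it is abelianized if the orbit contains two distinct commuting generators.
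    Vertex groups embed in a graph product, and two non-adjacent ones generate their free product.
    Since the $s$ with $O_s\neq1$ are fixed by $P$, the three conditions are equivalent to $U=U^+$ by Theorem~\ref{quotient}.

    If $U=U^+$, then $U^+\neq1$, so $U$ is simple by Theorem~\ref{main}.
    Conversely, let $U$ be simple. It suffices to show that $F$ is flexible.
    If not, then $U=D=K$, so $F=1$ and $U\cong\Pi_0$.
    For $m_{st}=\infty$, this group retracts onto the kernel of $O_s*O_t\to O_s\times O_t$, which is a non-trivial free group. This contradicts simplicity.
\end{proof}

For $P=1$ and thick $\Delta$, this is the criterion of \cite{BDM}.

\begin{exa}
    Let $S$ be the set of $2$-element subsets of $\{1,\dots,5\}$, where two generators commute if they are disjoint, and let $P=\Sym(5)$.
    The transposition $(1\ 2)$ fixes the star of $\{1,2\}$ pointwise, so $P=P^+$.
    Let every $G^s$ be $\Alt(5)$ in its regular action. Then $U$ is simple, although no $G^s$ has a non-trivial point stabilizer.
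\end{exa}

\subsection{Cayley graphs of Coxeter groups}

\begin{coro}\label{coxeter}
    Let $(W,S)$ be an irreducible Coxeter system of finite rank at least $2$. Let $G$ be the automorphism group of its Cayley graph, and let $P=\Aut(\Sigma)$.
    If $P^+=1$, then $G=W\rtimes P$.
    Otherwise, $G$ has an open simple normal subgroup $G^+$ that lies in every non-trivial normal subgroup, and
    \[ G/G^+\cong\overline W\rtimes P/P^+,\quad\text{where }\ \overline W=W/\langle\!\langle\, s\,a(s)\mid s\in S,\ a\in P^+\rangle\!\rangle . \]
    In this case, $G$ is virtually simple if and only if $\overline W$ is finite.
    The same holds for $G=U(P)$ with any $P\leq\Aut(\Sigma)$.
\end{coro}
\begin{proof}
    Apply Theorems~\ref{main} and~\ref{quotient} with $S_0=S$, noting that $D=W\rtimes P$.
    A simple subgroup of finite index meets the infinite normal subgroup $G^+$ non-trivially, and is therefore contained in it.
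\end{proof}

The case $P^+=1$ is due to Haglund and Paulin \cite{HP}.
The group $\overline W$ is again a Coxeter group, and its diagram is easy to find.
Merge the generators in each $P^+$-orbit, replace parallel finite labels by their greatest common divisor, and merge again whenever a label $1$ appears.

\begin{exa}
    Let $S$ consist of three sets of three generators. Put $m_{st}=\infty$ within each set, and $m_{st}=2$, $3$ and $5$ between the three pairs of sets.
    Then $W$ is neither right-angled nor hyperbolic. Here $P=P^+=\Sym(3)^3$ and $\overline W$ has type $H_3$, so $G$ has a simple subgroup of index $120$.
\end{exa}

\begin{rem}
    Let $L$ be a finite graph with at least two vertices that is not a join.
    The right-angled Artin group of $L$ has the same Cayley graph as the graph product of infinite dihedral groups over $L$; compare \cite{DJ}.
    The latter is an irreducible Coxeter group, and interchanging the two generators of one factor gives a non-trivial element of $P^+$.
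    So Corollary~\ref{coxeter} gives an open simple normal subgroup and its quotient for every such $L$, without the conditions imposed in \cite{CDM,HIM}.
\end{rem}

\section{Infinite rank and larger radius}\label{se:limits}

\subsection{Infinite rank}

For an irreducible right-angled diagram of rank at least $2$, the intersection of all stars is empty.
So (FD) says that there is a finite set $J$ such that every vertex of $\Sigma$ is joined to an element of $J$.
Without (FD), we do not determine $U/U^+$ in general. The next result shows that the condition cannot be omitted.

\begin{prop}\label{infinite}
    Let $\Delta$ be a thick irreducible semi-regular right-angled building of any rank $|S|\geq2$.
    Let each $G^s\leq\Sym(Y_s)$ be transitive and generated by its point stabilizers, and let $F=\Fm\cap\prod_sG^s$.
    Then $U$ is simple if and only if {\rm (FD)} holds.
\end{prop}
\begin{proof}
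    All point stabilizers of the $G^s$ are non-trivial, so $F$ is flexible.

    Assume (FD), with finite set $J$.
    The stabilizer of a chamber $c$ in $D$ is the full product of the stabilizers of the colors $h_t(c)$ in the groups $G^t$.
    It is generated by the $D_{c,s}$ with $s\in J$.
    So $D^+$ contains all chamber stabilizers of $D$. It is therefore transitive on each panel, and hence on $\Ch$.
    Thus $D=D^+$, and Theorem~\ref{main} applies.

    Assume that (FD) fails.
    Let $F_0$ be the set of $f\in F$ for which there is a finite $J\subseteq S$ such that $f$ is trivial on $Y_t$ for all $t\in\bigcap_{s\in J}\st(s)$.
    This is a normal subgroup of $F$ containing every $F_{c,s}$.
    By Lemma~\ref{admissible}, $g\mapsto\sigma(g,c)F_0$ is a homomorphism $U\to F/F_0$. Its kernel contains $K\neq1$.
    Choose $g\in D$ fixing $c_0$ whose local action is non-trivial on every $Y_t$.
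    Since finite intersections of stars are non-empty, $g$ is not in the kernel.
\end{proof}

For example, if $\Sigma$ is an infinite path with all labels $\infty$, then the group of all type-preserving automorphisms of $\Delta$ is not simple.

\subsection{Local conditions of radius two}

Call a group $G$ of automorphisms of $\Delta$ {\em $k$-closed} if it contains every automorphism that agrees with some element of $G$ on each ball of radius $k$.
The groups $U(F)$ are $1$-closed.
On a locally finite tree, a non-discrete $k$-closed group with no invariant end or proper subtree has an open simple normal subgroup, for every $k$ \cite{BEW}.
The following example shows that Theorem~\ref{main} has no such extension.
It combines a height function as in \cite{BB} with sign conditions in the spirit of \cite{Radu}.

\begin{prop}\label{radius}
    There are a locally finite irreducible right-angled building $\Delta$ and a non-discrete, type-preserving, $2$-closed group $G$ of automorphisms of $\Delta$,
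    containing $K$ and hence cocompact, such that $G$ has no open simple subgroup.
\end{prop}
\begin{proof}
    Let $S=S_1$ be the union of the blocks
    \[ B_0=\{r\},\qquad B_i=\{s_i,t_i\}\quad(i=1,2,3),\qquad B_4=\{r'\}. \]
    Two distinct generators commute if they lie in consecutive blocks, and have $m=\infty$ otherwise. This diagram is connected.
    Let $|Y_r|=|Y_{r'}|=3$, let the other $Y_s$ be copies of $\{\pm1\}$, and let $F=\Sym(Y_r)\times\Sym(Y_{r'})$.

    \smallskip\noindent{\em The height function.}
    Give an oriented edge starting at $c$ the weight $h_{s_i}(c)h_{t_i}(c)$ if it has type $s_i$, the opposite weight if it has type $t_i$, and weight $0$ if it has type $r$ or $r'$.
    The weights sum to zero along closed galleries in cells. By (B3), they are the increments of a function $\eta\colon\Ch\to\Z$.
    For $i=1,2,3$, each $B_i$-residue is a line that $\eta$ maps bijectively to $\Z$.
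    Every $g\in U(F)$ preserves the weights, so $\chi(g)=\eta(gc)-\eta(c)$ is independent of $c$.

    We claim that any two chambers of $\eta^{-1}(n)$ are linked by steps of length at most $2$ within $\eta^{-1}(n)$.
    For any chamber $x$, let $p_i(x)$ be the chamber of height $n$ in the $B_i$-residue of $x$.
    For $i=1,2$, the $(B_i\cup B_{i+1})$-residue of $x$ is a square grid, which meets $\eta^{-1}(n)$ in a diagonal. So $p_1(x)$, $p_2(x)$ and $p_3(x)$ are linked.
    Now let $x$ and $x'$ be adjacent.
    If the type of this edge lies in $B_i$ with $1\leq i\leq3$, then $p_i(x)=p_i(x')$.
    If it is $r$, then $p_1(x)$ and $p_1(x')$ are adjacent, and if it is $r'$, then $p_3(x)$ and $p_3(x')$ are adjacent.
    Since $\Delta$ is connected and $p_i$ is the identity on $\eta^{-1}(n)$, the claim follows.

    \smallskip\noindent{\em The group.}
    Let $G$ be the set of $g\in U(F)$ for which there is a function $\kappa_g\colon\Z\to\{\pm1\}$ with
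    \[ \sgn\sigma(g,c)=\kappa_g(\eta(c))\quad\text{for all } c. \]
    Since $\kappa_{gh}(n)=\kappa_g(n+\chi(h))\,\kappa_h(n)$, this is a group, and $g\mapsto(\kappa_g,\chi(g))$ defines a homomorphism to the metabelian group $\{\pm1\}^\Z\rtimes\Z$.
    Clearly $K\leq G$.
    By the claim, it suffices to compare the signs at chambers of equal height that lie in a common ball of radius $1$. So $G$ is $2$-closed.

    \smallskip\noindent{\em Every function $\kappa$ occurs.}
    Let $\T(c)$ and $\T'(c)$ be the residues of $c$ of types $\st(r)=B_0\cup B_1$ and $\st(r')=B_3\cup B_4$.
    Form a bipartite graph on these residues, with one edge from $\T(c)$ to $\T'(c)$ for each chamber $c$.
    The two stars generate a free product, so a cycle in this graph would give a non-trivial closed gallery of reduced type. Hence the graph is a forest.
    Given $\kappa$, we can therefore assign signs $\varepsilon$ to its vertices so that
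    \[ \varepsilon(\T(c))\,\varepsilon(\T'(c))=\kappa(\eta(c))\quad\text{for all } c. \]

    The incidence graph of the residues $\T$ of type $\st(r)$ and the residues $\Ra$ of type $S\setminus\{r\}$ is a tree, the tree-wall tree of \cite[Section 2.3]{DSS}.
    The color $h_r$ is constant on each $\Ra$.
    Working outwards from a root of this tree, choose $f_\T\in\Sym(Y_r)$ of sign $\varepsilon(\T)$ so that $f_\T(h_r(\Ra))$ is the same for all $\T$ meeting $\Ra$.
    This is possible because at each step we prescribe only the sign and the image of one point.
    Choose $f_{\T'}\in\Sym(Y_{r'})$ in the same way.
    The map $c\mapsto(f_{\T(c)},f_{\T'(c)})$ is admissible, so Lemma~\ref{integrate} gives a $g\in G$ with $\kappa_g=\kappa$.

    \smallskip
    Thus $G$ has an uncountable metabelian quotient.
    Open subgroups of $G$ have countable index, so $G$ is not discrete, and every open subgroup has uncountable image in this quotient.
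    A simple subgroup, however, has finite image.
\end{proof}

\end{document}
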